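# A Short Proof of the Outer Bound for the Multiuser Broadcast Erasure Channel with Feedback and Side Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the outer bound of Papadopoulos and Georgiadis for $N$ receivers that share a broadcast erasure channel, acknowledge every symbol publicly, and hold side information about the messages. We derive the full bound from one inequality about a single channel use: a weighted sum of the receivers' uncertainties about their messages falls by at most $\log|\mathcal X|$, whatever the receivers already know. The inequality follows by separating erasure from reception and applying the chain rule. The proof needs no degraded-channel theorem, no time-sharing variable and no comparison of output entropies. It gives an explicit error term at every block length, and it extends to side information that depends jointly on all messages.

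## I. Introduction

Erasure channels are among the few broadcast channels [3] for which the benefit of feedback can be quantified. Without feedback, time sharing is optimal [4]. With feedback, the transmitter learns which symbols were overheard and can serve several receivers at once. The capacity region for two receivers was found in [5], and an outer bound for $N$ receivers was given in [6], [7]. That bound is obtained by making the channel physically degraded and invoking the theorem that feedback does not help on such a channel [8]. Direct converse arguments appear in [9] and, for two receivers and channels with memory, in [10].

Papadopoulos and Georgiadis [1] extended the bound to receivers that know arbitrary functions of the individual messages in advance. Their result, Theorem 10 of [1], is the subject of this paper. Its proof uses seven lemmas. It estimates partial sums of the rates from above and from below, and then cancels the correction terms caused by the side information. (We refer throughout to the arXiv text, and have not consulted the later journal version [2].)

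The shortest earlier argument we know is that of Ghorbel, Kobayashi and Yang [11, Section III]. It is written for randomly filled caches and independent erasures, but it adapts readily to the model of [1]. It rests on a lemma that compares the output entropies of nested groups of receivers over the whole block. Converse bounds with general cache contents, for degraded channels without feedback, are given in [12].

In index coding the channel makes no errors, and each receiver knows some of the messages completely. In that case the bound of [1] becomes the acyclic induced subgraph bound [13], [14].

**Contributions of this work**

We prove Theorem 10 of [1], under the same hypotheses, from a single lemma about one channel use. The idea is to treat received symbols as additional side information. If the lemma allows the receivers *arbitrary* prior knowledge, then the situation after a channel use again satisfies its hypothesis, so it can be applied $n$ times. Feedback needs no separate treatment. The particular form of the side information enters only in evaluating the starting point.

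The elementary ingredients are known. Pooling the outputs of receivers goes back to [15], and conditioning on the messages of weaker receivers to [16]. Both devices are used in [11]. The two steps of our lemma have two-receiver, time-averaged counterparts in [10, Lemmas 1 and 2], and the first is the usual erasure identity of [4], [9], [1]. Following the conditional entropy of a message from one channel use to the next is a method of Burnashev [17]. Our contribution is the one-step statement that can be iterated, which removes the block-level lemmas of the earlier proofs. No result from these works is assumed below.

## II. Notation, channel model and codes

The model is that of [1].

**Notation**

We write $[i]=\{1,\dots,i\}$, with $[0]=\emptyset$. For a vector $\boldsymbol D$ and an index set $\mathcal B$, we write $\boldsymbol D_{\mathcal B}=(D_i)_{i\in\mathcal B}$. For a time sequence, $D^l=(D(1),\dots,D(l))$. Empty tuples are constants. Logarithms are to base 2, and every random variable takes finitely many values.

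**Channel model**

At time $l$ the transmitter sends a symbol $X(l)$ from a finite alphabet $\mathcal X$. Receiver $i\in[N]$ observes

$$
Y_i(l)=\begin{cases}X(l)&\text{if } Z_i(l)=1,\\ \varepsilon&\text{if } Z_i(l)=0,\end{cases}
$$

where $\varepsilon\notin\mathcal X$ marks an erasure. The vectors $\boldsymbol Z(l)\in\{0,1\}^N$ are i.i.d. in time, and their coordinates may be dependent. All parties learn $\boldsymbol Z(l)$ after the $l$th transmission.

For nonempty $\mathcal B\subseteq[N]$, let $\epsilon_{\mathcal B}$ be the probability that a symbol is erased at every receiver in $\mathcal B$. We assume $\epsilon_{\{i\}}<1$ for all $i$, so that every $\epsilon_{\mathcal B}<1$.

**Messages and side information**

Fix a block length $n$ and a rate vector $\boldsymbol R=(R_1,\dots,R_N)\ge\boldsymbol 0$. Receiver $i$ wants a message $W_i$ that is uniform on a set of size $2^{\lceil nR_i\rceil}$. The messages are independent of one another and of the erasure sequence.

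Before transmission, receiver $i$ holds $\boldsymbol S_i=(S_i^1,\dots,S_i^N)$, where $S_i^j=h_{i,n}^j(W_j)$. The functions $h_{i,n}^j$ are arbitrary and publicly known. The tuple $\boldsymbol S_{\mathcal B}^j=(S_i^j)_{i\in\mathcal B}$ is what the receivers in $\mathcal B$ jointly know about $W_j$. We add a subscript $n$ when the block length matters.

**Channel codes**

A code $C_n$ consists of encoding and decoding maps

$$
X(l)=f_{n,l}(\boldsymbol W,\boldsymbol Z^{l-1}),\qquad \hat W_i=g_{i,n}(\boldsymbol S_i,Y_i^n,\boldsymbol Z^n).
$$

Its error probability is $\lambda_n=\Pr(\hat W_i\ne W_i\text{ for some }i)$. The vector $\boldsymbol R$ is *achievable* if some sequence of codes of rate $\boldsymbol R$ has $\lambda_n\to0$.

## III. Preliminaries

Besides the definitions and the nonnegativity of information measures, we use four textbook relations [18, Chapter 2]:

$$
H(A\mid B,C)=H(A\mid B)\quad\text{if $C$ is independent of $(A,B)$},\tag{1}
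$$

$$
I(A_1,\dots,A_N;X)=\sum_{i=1}^N I(A_i;X\mid A_1,\dots,A_{i-1}),\tag{2}
$$

$$
I(A;X)\le\log|\mathcal X|,\tag{3}
$$

$$
H(A\mid B)\le 1+\Pr\big(g(B)\ne A\big)\log|\mathcal A|.\tag{4}
$$

Here $X$ takes values in $\mathcal X$, $A$ takes values in $\mathcal A$, and $g$ is any function. Relation (2) is the chain rule and (4) is Fano's inequality.

## IV. Outer Bound for N receivers

Let $\boldsymbol K=(K_1,\dots,K_N)$ be any random variables jointly distributed with the messages. We think of $K_i$ as the current knowledge of receiver $i$, and define

$$
\Phi(\boldsymbol K)=\sum_{i=1}^N\frac{H\big(W_i\mid \boldsymbol W_{[i-1]},\boldsymbol K_{[i]}\big)}{1-\epsilon_{[i]}}.
$$

The following lemma limits what one channel use can do to this number.

**Lemma 1.** *Let $X$ be a channel input, let the erasure vector $\boldsymbol Z$ be independent of $(\boldsymbol W,\boldsymbol K,X)$, and let $Y_1,\dots,Y_N$ be the outputs. Put $K_i'=(K_i,Y_i,\boldsymbol Z)$. Then*

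$$
\Phi(\boldsymbol K)-\Phi(\boldsymbol K')\le\log|\mathcal X|.
$$

*Proof.* Conditioning on a value of $\boldsymbol Z$ leaves the law of $(\boldsymbol W,\boldsymbol K,X)$ unchanged. It makes $\boldsymbol Y_{[i]}$ a constant if receivers $1,\dots,i$ all have an erasure, and a one-to-one function of $X$ otherwise. Averaging over $\boldsymbol Z$ gives

$$
H\big(W_i\mid \boldsymbol W_{[i-1]},\boldsymbol K'_{[i]}\big)
=\epsilon_{[i]}\,H\big(W_i\mid \boldsymbol W_{[i-1]},\boldsymbol K_{[i]}\big)
+(1-\epsilon_{[i]})\,H\big(W_i\mid \boldsymbol W_{[i-1]},\boldsymbol K_{[i]},X\big).
$$

The weights in $\Phi$ therefore cancel, and

$$
\begin{aligned}
\Phi(\boldsymbol K)-\Phi(\boldsymbol K')
&=\sum_{i=1}^N I\big(W_i;X\mid \boldsymbol W_{[i-1]},\boldsymbol K_{[i]}\big)\\
&\le\sum_{i=1}^N I\big(W_i,K_i;X\mid \boldsymbol W_{[i-1]},\boldsymbol K_{[i-1]}\big)
&&\text{adding } I\big(K_i;X\mid \boldsymbol W_{[i-1]},\boldsymbol K_{[i-1]}\big)\ge0\\
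&=I(\boldsymbol W,\boldsymbol K;X)\ \le\ \log|\mathcal X|
&&\text{by (2) and (3).}\qquad\blacksquare
\end{aligned}
$$

The main result follows. It is Theorem 10 of [1], with the $o(n)$ term made explicit.

**Theorem 2.** *Let $\pi$ be a permutation of $[N]$, and let $\mathcal B_\pi(i)=\{\pi_1,\dots,\pi_i\}$. Every code $C_n$ of rate $\boldsymbol R$ satisfies*

$$
\sum_{i=1}^N\frac{nR_{\pi_i}}{1-\epsilon_{\mathcal B_\pi(i)}}
\le n\log|\mathcal X|
+\sum_{i=1}^N\frac{H\big(\boldsymbol S^{\pi_i}_{\mathcal B_\pi(i),n}\big)}{1-\epsilon_{\mathcal B_\pi(i)}}
+\delta_n,
\qquad
\delta_n=\sum_{i=1}^N\frac{1+\lambda_n\lceil nR_{\pi_i}\rceil}{1-\epsilon_{\mathcal B_\pi(i)}}.\tag{5}
$$

*If $\boldsymbol R$ is achievable, then $\delta_n=o(n)$ for the codes that achieve it, and*

$$
\sum_{i=1}^N\frac{R_{\pi_i}}{1-\epsilon_{\mathcal B_\pi(i)}}
\le\log|\mathcal X|
+\liminf_{n\to\infty}\frac1n\sum_{i=1}^N\frac{H\big(\boldsymbol S^{\pi_i}_{\mathcal B_\pi(i),n}\big)}{1-\epsilon_{\mathcal B_\pi(i)}}.\tag{6}
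$$

*Proof.* Renumber the receivers so that $\pi_i=i$, and let $K_i(l)=(\boldsymbol S_i,Y_i^l,\boldsymbol Z^l)$. The triple $(\boldsymbol W,\boldsymbol K(l-1),X(l))$ is a function of $(\boldsymbol W,\boldsymbol Z^{l-1})$, so it is independent of $\boldsymbol Z(l)$. Lemma 1 thus applies at each time $l=1,\dots,n$, and

$$
\Phi(\boldsymbol K(0))\le n\log|\mathcal X|+\Phi(\boldsymbol K(n)).\tag{7}
$$

At time $0$, the tuple $(\boldsymbol W_{[i-1]},\boldsymbol K_{[i]}(0))$ consists of $\boldsymbol S^i_{[i]}$, which is a function of $W_i$, together with functions of the other messages. By (1),

$$
H\big(W_i\mid\boldsymbol W_{[i-1]},\boldsymbol K_{[i]}(0)\big)
=H\big(W_i\mid\boldsymbol S^i_{[i]}\big)
=\lceil nR_i\rceil-H\big(\boldsymbol S^i_{[i]}\big).\tag{8}
$$

At time $n$, the estimate $\hat W_i$ is a function of $K_i(n)$, so (4) gives $\Phi(\boldsymbol K(n))\le\delta_n$. Substituting this and (8) in (7) proves (5). If $\lambda_n\to0$, then $\delta_n/n\to0$, and dividing (5) by $n$ gives (6). $\blacksquare$

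The next example shows why a symbol that serves two receivers does not contradict Lemma 1.

**Example 3.** Let $N=2$, let $\mathcal X$ be a finite field, and let $W_1,W_2$ be independent and uniform on $\mathcal X$. Take $K_1=W_2$, $K_2=W_1$ and $X=W_1+W_2$. Either receiver can decode from $X$. However, the second term of $\Phi$ is zero from the start, because $K_1$ reveals $W_2$. The first term falls by exactly $\log|\mathcal X|$, so the lemma holds with equality.

**Comparison with earlier proofs**

The proof in [1] splits the side information into two triangular arrays and bounds each partial sum $R_1+\dots+R_j$ on both sides. It then eliminates the correction terms by summation by parts. All of this disappears here, and the side information is handled by the single line (8).

The argument of [11], written in the present notation, first establishes

$$
\frac{H(\boldsymbol Y^n_{\mathcal B}\mid U,\boldsymbol Z^n)}{1-\epsilon_{\mathcal B}}
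\le\frac{H(\boldsymbol Y^n_{\mathcal A}\mid U,\boldsymbol Z^n)}{1-\epsilon_{\mathcal A}},
\qquad\emptyset\ne\mathcal A\subseteq\mathcal B.\tag{9}
$$

To prove (9), both sides are expanded over time, and the conditioning on future erasures is removed through a Markov hypothesis on $U$. Each rate is then bounded by a difference of two block entropies. The differences are linked by $N-1$ applications of (9), and the surviving term is estimated separately.

Lemma 1 applies the same elementary facts directly to the messages. Its proof is no longer than that of (9) alone, and it already yields the weighted sum in the theorem. Inequality (9), the Markov hypothesis, the block entropies and the step that links them are all unnecessary.

## V. General side information and related index coding results

Nothing in this section is needed for Theorem 2. The two short proofs are in the Appendix.

The first corollary covers side information that mixes several messages, an extension announced in the conclusion of [1]. Only (8) has to change.

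**Corollary 4.** *Let each $\boldsymbol S_i=h_{i,n}(W_1,\dots,W_N)$ be an arbitrary function of all the messages. If $\boldsymbol R$ is achievable, then for every numbering of the receivers,*

$$
\sum_{i=1}^N\frac{R_i}{1-\epsilon_{[i]}}
\le\log|\mathcal X|+\liminf_{n\to\infty}\frac1n\sum_{i=1}^N
\frac{I\big(W_i;\boldsymbol S_{[i]}\mid\boldsymbol W_{[i-1]}\big)}{1-\epsilon_{[i]}}.
$$

The second corollary recovers the index coding consequence of [1]. Suppose that each $S_i^j$ is either $W_j$ or a constant, in a pattern that does not depend on $n$. Draw an edge from $i$ to $j$ when $S_i^j=W_j$.

**Corollary 5.** *Let $i_1,\dots,i_m$ be distinct receivers such that there is no edge from $i_a$ to $i_b$ whenever $a\le b$. Every achievable $\boldsymbol R$ satisfies*

$$
\sum_{b=1}^m\frac{R_{i_b}}{1-\epsilon_{\{i_1,\dots,i_b\}}}\le\log|\mathcal X|.
$$

Every set of receivers that induces an acyclic subgraph can be listed in this way. For an errorless channel, the corollary is therefore the weighted acyclic induced subgraph bound of [14].

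## VI. Conclusion

The outer bound of [1] follows from the fact that one channel use lowers $\Phi$ by at most $\log|\mathcal X|$. The side information determines the initial value of $\Phi$, and reliable decoding forces its final value to be $o(n)$. Since the one-step inequality places no condition on what the receivers know, the same proof covers side information that depends on several messages.

## Appendix: Proofs of the Corollaries in Section V

*Proof of Corollary 4.* Inequality (7) and the estimate $\Phi(\boldsymbol K(n))\le\delta_n$ used only that each $\boldsymbol S_i$ is a function of $\boldsymbol W$, so both remain valid. Since the messages are independent, (8) is replaced by

$$
H\big(W_i\mid\boldsymbol W_{[i-1]},\boldsymbol S_{[i]}\big)
=\lceil nR_i\rceil-I\big(W_i;\boldsymbol S_{[i]}\mid\boldsymbol W_{[i-1]}\big).
$$

Substitute this in (7), divide by $n$ and take the lower limit. $\blacksquare$

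*Proof of Corollary 5.* Apply (6) to a permutation that begins with $i_1,\dots,i_m$. The entropy in the $b$th term on the right is zero for $b\le m$. For $b>m$ it is at most $H(W_{\pi_b})\le nR_{\pi_b}+1$. After these substitutions, the terms with $b>m$ cancel from the two sides. $\blacksquare$
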